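# An energy proof of the exterior Bernstein theorem in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Liu found the expansion at infinity of solutions with bounded Hessian of a uniformly elliptic equation $F(D^2u)=0$ in a planar exterior domain, without assuming concavity of $F$. We give a short proof. The expansion follows from one elementary energy inequality, used twice, and the logarithmic potential. The key step is to apply the inequality to arbitrarily large translations of the solution, which shows at once that $D^2u-A\in L^2$ for a constant matrix $A$.

## 1. Introduction

Let $F$ be a real function on the symmetric $2\times2$ matrices. We assume that it is uniformly elliptic: for some $0<\lambda\le\Lambda$,

$$
\lambda\operatorname{tr}P\le F(X+P)-F(X)\le\Lambda\operatorname{tr}P\qquad\text{for all }X\text{ and all }P\ge0 .
$$

**Theorem** (Li–Liu [10, Theorem 1.1]). *Let $F\in C^{1,1}$ be uniformly elliptic and let $\Omega\subset\mathbb R^2$ be a bounded domain. Let $u$ be a viscosity solution of $F(D^2u)=0$ in $\mathbb R^2\setminus\overline\Omega$ with $D^2u\in L^\infty(\mathbb R^2\setminus\overline\Omega)$.*

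**(i)** *There are a unique symmetric matrix $A$ and unique $b,e\in\mathbb R^2$ and $c,d\in\mathbb R$ such that, with*

$$
a=\frac{DF(A)}{\sqrt{\det DF(A)}},\qquad \rho(x)=(x^{T}a^{-1}x)^{1/2},
$$

*the remainder*

$$
E(x)=u(x)-\tfrac12x^TAx-b\cdot x-d\log\rho(x)-c-\frac{e\cdot x}{\rho(x)^2}
$$

*is $O(|x|^{-1-\alpha})$ as $|x|\to\infty$, for every $\alpha\in(0,1)$.*

**(ii)** *With $\nu$ the outward unit normal of $\Omega$,*

$$
2\pi d=\int_{\partial\Omega}aDu\cdot\nu\,ds+\int_{\mathbb R^2\setminus\overline\Omega}\operatorname{tr}\big(a(D^2u-A)\big)\,dx-\operatorname{tr}(aA)\,|\Omega| .
$$

**(iii)** *If $F$ is smooth, then $D^kE(x)=O(|x|^{-1-\alpha-k})$ for all $k\in\mathbb N$ and $\alpha\in(0,1)$.*

This statement makes explicit two conventions of [10].

First, the boundary integral in (ii) presupposes some regularity of $\partial\Omega$. We take $\partial\Omega$ to be Lipschitz in (ii), and only there.

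Second, the proof in [10] normalizes $DF(A)=I$. Then $a=I$ and $\rho(x)=|x|$, and the formulas above are exactly those of [10]. In general coordinates, $\rho$ cannot be replaced by $|x|$. For example, $u=\log(4x_1^2+x_2^2)$ solves $u_{11}+4u_{22}=0$ away from the origin, and $u-2\log|x|$ is bounded but has no limit at infinity. The invariant form of (i) also appears in [9].

### Previous results and proofs

Expansions of this kind were obtained for the Monge–Ampère equation by Ferrer, Martínez and Milán [3] and by Caffarelli and Li [1]. Li, Li and Yuan [8] treated convex or concave uniformly elliptic equations in dimensions $n\ge3$. I know of two routes to the planar theorem.

1. **Quasiconformal maps.** Li and Liu [10] use the Nirenberg and Schauder estimates to differentiate the equation. They apply the Finn–Serrin theorem [4] on quasiconformal maps with isolated singularities and obtain $D^2u-A=O(|x|^{-\delta})$ for a small $\delta>0$. An iteration improves this rate, and the terms of the expansion are extracted one at a time. The last term requires a Kelvin transform and $W^{2,p}$ estimates.

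2. **Comparison.** Lian and Zhang [11] solve Dirichlet problems on expanding balls and combine a Liouville theorem, the Harnack inequality and barriers. In the plane, for $\lambda<\Lambda$, they show that $u$ is a quadratic polynomial plus $O(|x|^{1-\lambda/\Lambda})$. They need no smoothness of $F$, and they note that convexity is unnecessary in dimension two. Li and Liang [9] use a similar construction to prove (i), and its analogue in all dimensions, for convex $F$. In the plane they finish with two lemmas of [10], the Kelvin transform and $W^{2,p}$ estimates. These two papers can be combined into a second proof of (i).

Both routes depend on interior $C^{2,\gamma}$ estimates for the nonlinear equation.

### What is new

The contribution of this note is the proof. For (i) and (ii) it uses **no elliptic theory beyond the basic facts about the Laplacian**. It needs no $C^{2,\gamma}$, Schauder or $W^{2,p}$ estimates, no quasiconformal maps, no Harnack inequality, no Dirichlet problem and no iteration of exponents. We do not even need to know that $u\in C^2$.

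The new step is a direct proof that $D^2u-A\in L^2$. The linearization error is quadratic, so after normalization $\Delta u-\operatorname{tr}A\in L^1$. A second use of the same inequality shows that this function has finite moments of all orders below $2$. Thus $u$ is a quadratic polynomial plus a single logarithmic potential, and $d$ and $e$ are given by the mass and first moment of its density.

Part (iii) asserts in particular that $u$ is smooth. There, and only there, we use classical interior regularity. Part (iii) then follows from (i) by interpolation.

The tools themselves are classical. The computation in the Lemma below goes back to S. Bernstein; see Talenti [15] and [5, Chapter 12]. Applying such inequalities to *small* translations is the usual difference quotient method; compare Šverák [14]. Logarithmic cutoffs and averaging over translations are standard devices. Estimate (3) is similar in form to the rigidity estimates for differential inclusions in [7], which we do not use.

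**Notation.** We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^2)$ and $|X|$ for the Frobenius norm of a matrix. Integrals without a domain are over $\mathbb R^2$.

## 2. The energy inequality

**Lemma.** *Let $U,V\in C^{1,1}_{\mathrm{loc}}(\mathbb R^2)$ and $w=U-V$. For every compactly supported Lipschitz function $\eta$,*

$$
\|\eta D^2w\|_2\le C\,\big\|\eta\,\big(F(D^2U)-F(D^2V)\big)\big\|_2+C\,\big\||D\eta|\,|Dw|\big\|_2, \tag{1}
$$

*where $C$ depends only on $\lambda$ and $\Lambda$.*

*Proof.* Let $X,Y$ be symmetric, and let $z_1,z_2$ be the eigenvalues of $Z=X-Y$. Pass from $Y$ to $X$ by adding the two rank-one spectral pieces of $Z$ in turn. Ellipticity gives $F(X)-F(Y)=\mu_1z_1+\mu_2z_2$ with $\mu_1,\mu_2\in[\lambda,\Lambda]$. Hence

$$
\frac\lambda\Lambda|Z|^2+2\det Z\le\frac{\mu_1}{\mu_2}z_1^2+\frac{\mu_2}{\mu_1}z_2^2+2z_1z_2=\frac{(\mu_1z_1+\mu_2z_2)^2}{\mu_1\mu_2}\le\frac{|F(X)-F(Y)|^2}{\lambda^2}.
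$$

Take $X=D^2U$ and $Y=D^2V$, multiply by $\eta^2$ and integrate. The identity $\det D^2w=\partial_1(w_1w_{22})-\partial_2(w_1w_{12})$ holds for smooth $w$, and by mollification it holds in distributions for our $w$. Therefore

$$
-\int\eta^2\det D^2w=2\int\eta\,w_1(\eta_1w_{22}-\eta_2w_{12})\le2\,\|\eta D^2w\|_2\,\big\||D\eta|\,|Dw|\big\|_2 .
$$

Absorbing the factor $\|\eta D^2w\|_2$ by Young's inequality gives (1). ∎

## 3. Proof of (i)

Since $D^2u$ is bounded, $u$ is locally $C^{1,1}$ and so is twice differentiable almost everywhere. At each such point $x_0$ the equation holds in the ordinary sense, as one sees by testing with the Taylor polynomial $\pm\,\varepsilon|x-x_0|^2$.

Choose a smooth function $\chi$ that vanishes near $\overline\Omega$ and equals $1$ outside a ball. Put

$$
U=\chi u\quad(\text{extended by }0),\qquad f=F(D^2U).
$$

Then $U=u$ near infinity, $M:=\|D^2U\|_\infty<\infty$, and $f$ is bounded with compact support.

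### Step 1. The quadratic term

Fix $h\in\mathbb R^2$. Apply (1) to $w=U(\cdot+h)-U$, which satisfies $|Dw|\le M|h|$. Let $\eta$ equal $1$ on $B_R$, equal $2-\log|x|/\log R$ on $B_{R^2}\setminus B_R$, and vanish elsewhere. Then $\|D\eta\|_2^2=2\pi/\log R$, so the last term of (1) tends to $0$ as $R\to\infty$. We obtain

$$
\|D^2U(\cdot+h)-D^2U\|_2\le C\|f\|_2,\qquad\text{with }C\text{ independent of }h. \tag{2}
$$

Let $H_R(x)$ be the mean of $D^2U$ over $B_R(x)$. Averaging (2) over $h\in B_R$ gives $\|H_R-D^2U\|_2\le C\|f\|_2$. Also $|H_R(0)|\le M$, and $|H_R(x)-H_R(0)|\le CM|x|/R$ because the symmetric difference of the two discs has area at most $CR|x|$. So along some sequence $R\to\infty$, the functions $H_R$ converge pointwise to a constant symmetric matrix $A$. By Fatou's lemma,

$$
\|D^2U-A\|_2\le C\,\|F(D^2U)\|_2<\infty. \tag{3}
$$

Since $F$ is Lipschitz, $|F(A)|\le|f|+C|D^2U-A|$. The right side lies in $L^2(\mathbb R^2)$, so $F(A)=0$.

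From now on, constants may depend on $F$ and $U$. Divide $F$ by a positive constant so that $DF(A)=a$, and substitute $x=a^{1/2}x'$. This substitution preserves area and the hypotheses, with $F$ replaced by $X\mapsto F(a^{-1/2}Xa^{-1/2})$. It turns $\rho(x)$ into $|x'|$ and $\operatorname{tr}(aD^2)$ into $\Delta$. So for the rest of this section we may assume that $DF(A)=I$.

### Step 2. The linear term

Put $v=U-\frac12x^TAx$ and $g=\Delta v$. Taylor's formula gives $f=F(A+D^2v)=g+O(|D^2v|^2)$, so

$$
|g|\le|f|+C|D^2v|^2 . \tag{4}
$$

By (3) and the Hessian bound, $g\in L^1\cap L^\infty$.

Let $K(x)=x/(2\pi|x|^2)$, the gradient of the fundamental solution of $\Delta$. It lies in $L^1(B_1)$, and in $L^p(\mathbb R^2\setminus B_1)$ for $p>2$. Young's convolution inequality therefore gives

$$
K*g\in L^p(\mathbb R^2)\qquad\text{for all }2<p\le\infty. \tag{5}
$$

The vector field $W=Dv-K*g$ is harmonic, since both terms have distributional Laplacian $Dg$. Hence $DW(x)$ equals the mean of $DW$ over $B_R(x)$. Estimate the mean of $D^2v$ by Cauchy–Schwarz, and the mean of $D(K*g)$ by the divergence theorem. This gives

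$$
|DW(x)|\le\frac CR\big(\|D^2v\|_2+\|K*g\|_\infty\big)\longrightarrow0\qquad(R\to\infty).
$$

So $W$ is a constant vector $b$, that is,

$$
Dv-b=K*g. \tag{6}
$$

### Step 3. The moments of $g$

Apply (1) again, now with $V=\frac12x^TAx+b\cdot x$. Then $F(D^2V)=0$, $D^2w=D^2v$, and $Dw=K*g$ by (6). Choose $\eta$ equal to $1$ on $B_{2r}\setminus B_r$ and supported in $B_{3r}\setminus B_{r/2}$, with $0\le\eta\le1$ and $|D\eta|\le C/r$. For large $r$ we have $\eta f=0$. By (4), (1), Hölder's inequality and (5),

$$
\int_{B_{2r}\setminus B_r}|g|\le C\int\eta^2|D^2v|^2\le\frac C{r^2}\int_{B_{3r}}|K*g|^2\le C_p\,r^{-4/p}\qquad\text{for every }p>2. \tag{7}
$$

Given $s\in[0,2)$, choose $p>2$ with $4/p>s$ and sum over dyadic $r$. We obtain

$$
\int|y|^s|g(y)|\,dy<\infty\qquad\text{for all }0\le s<2. \tag{8}
$$

### Step 4. The expansion

Since $g$ is bounded and satisfies (8), its logarithmic potential converges absolutely, is continuous, and has gradient $K*g$. By (6) there is a constant $c$ such that

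$$
v(x)=b\cdot x+c+\frac1{2\pi}\int\log|x-y|\,g(y)\,dy .
$$

Define

$$
d=\frac1{2\pi}\int g(y)\,dy,\qquad e=-\frac1{2\pi}\int y\,g(y)\,dy. \tag{9}
$$

Identify $\mathbb R^2$ with $\mathbb C$, so that $\operatorname{Re}(y/x)=x\cdot y/|x|^2$. For large $|x|$ we then have

$$
E(x)=\frac1{2\pi}\int\Phi(y/x)\,g(y)\,dy,\qquad\text{where }\ \Phi(\zeta)=\log|1-\zeta|+\operatorname{Re}\zeta .
$$

The function $\Phi$ is $O(|\zeta|^2)$ near $0$ and $O(|\zeta|)$ near infinity, and its only singularity is the logarithmic one at $1$. So for $1\le s<2$,

$$
|\Phi(\zeta)|\le C|\zeta|^s\Big(1+\log^+\frac1{|1-\zeta|}\Big).
$$

Split the integral into two regions.

- If $|y-x|\ge1/|x|$, then $|1-y/x|\ge|x|^{-2}$, so $|\Phi(y/x)|\le C|y|^s|x|^{-s}\log|x|$. By (8), this region contributes $O(|x|^{-s}\log|x|)$.
- If $|y-x|<1/|x|$, then $|\Phi(y/x)|\le C\log\big(|x|/|x-y|\big)$. Since $g$ is bounded, this disc contributes $O(|x|^{-2}\log|x|)$.

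Choosing $s\in(1+\alpha,2)$ gives $E(x)=O(|x|^{-1-\alpha})$.

For uniqueness, note that $\frac12x^TAx=\lim_{r\to\infty}r^{-2}u(rx)$. This determines $A$, and hence $\rho$. Along rays the other four terms have the distinct orders $r$, $\log r$, $1$ and $r^{-1}$, so $b,d,c,e$ are determined in turn. ∎

## 4. Proofs of (ii) and (iii)

**Proof of (ii).** In the original coordinates, (9) reads

$$
2\pi d=\int\operatorname{tr}\big(a(D^2U-A)\big)\,dx,
$$

and the integral converges absolutely. Since $U=0$ on $\Omega$, that set contributes $-\operatorname{tr}(aA)|\Omega|$.

Outside $\overline\Omega$, write $U=u+(U-u)$. The function $U-u$ vanishes near infinity and equals $-u$ near $\partial\Omega$. Its gradient is Lipschitz up to $\partial\Omega$, because $D^2u$ is bounded. The divergence theorem gives

$$
\int_{\mathbb R^2\setminus\overline\Omega}\operatorname{tr}\big(aD^2(U-u)\big)\,dx=\int_{\partial\Omega}aDu\cdot\nu\,ds,
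$$

and (ii) follows. ∎

**Proof of (iii).** We use two classical local facts on the annulus $T=\{1\le|y|\le2\}$.

- *Interior regularity.* Let $F$ be smooth and uniformly elliptic. If $\varphi$ is a viscosity solution of $F(D^2\varphi)=0$ in $\{\frac12<|y|<3\}\subset\mathbb R^2$ and $|\varphi|\le L$, then $\varphi$ is smooth and $\|\varphi\|_{C^m(T)}\le C(F,L,m)$ for every $m$. This is Nirenberg's $C^{2,\gamma}$ estimate [12] followed by Schauder theory [5]. See also [2, Theorem 4.9] and, for viscosity solutions, [6, Appendix A].
- *Interpolation* [13]. For $0\le k<m$ and $\varphi\in C^m(T)$,
$$\|\varphi\|_{C^k(T)}\le C_m\|\varphi\|_{C^0(T)}^{1-k/m}\,\|\varphi\|_{C^m(T)}^{k/m}.$$

For large $r$, the functions $r^{-2}u(ry)$ solve the equation in $\{\frac12<|y|<3\}$ and are uniformly bounded there. By interior regularity, $E_r(y):=E(ry)$ satisfies $\|E_r\|_{C^m(T)}\le C_mr^2$ for every $m$.

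Fix $s\in(1+\alpha,2)$. By (i), $\|E_r\|_{C^0(T)}\le Cr^{-s}$. Interpolation gives

$$
r^k\sup_{|x|=r}|D^kE(x)|\le\|E_r\|_{C^k(T)}\le C_m\,r^{-s+(s+2)k/m}.
$$

For $m$ large enough, the exponent is less than $-1-\alpha$. This proves (iii) and completes the proof of the Theorem. ∎

## 5. Two by-products

**Nonsmooth operators.** The Lemma and the proof of (3) use only uniform ellipticity. So let $F$ be any uniformly elliptic operator, and let $U$ be a function on $\mathbb R^2$ with bounded Hessian and $F(D^2U)\in L^2$. Then there is a matrix $A$ with $F(A)=0$ and

$$
\|D^2U-A\|_2\le C(\lambda,\Lambda)\,\|F(D^2U)\|_2 .
$$

This is a quantitative form of the classical theorem that entire planar solutions with bounded Hessian are quadratic polynomials.

**Rough right-hand sides.** Parts (i) and (ii) remain true if the equation is replaced by $F(D^2u)=f_0$ almost everywhere, provided that

$$
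\int_{\mathbb R^2\setminus\overline\Omega}|x|^s|f_0|\,dx<\infty\qquad\text{for all }0\le s<2 .
$$

Indeed, $f=F(D^2U)$ is then in $L^1\cap L^\infty$, which is all that Steps 1 and 2 need. In (7) there is an additional term $C\int_{|x|>r/2}(|f|+|f|^2)$, and this is $O(r^{-4/p})$ for every $p>2$. The rest of the proof is unchanged. No continuity or pointwise decay of $f_0$ is required.

## References

1. L. Caffarelli and Y. Y. Li, *An extension to a theorem of Jörgens, Calabi, and Pogorelov*, Comm. Pure Appl. Math. 56 (2003), 549–583.
2. X. Fernández-Real and X. Ros-Oton, *Regularity Theory for Elliptic PDE*, EMS Press, 2022.
3. L. Ferrer, A. Martínez and F. Milán, *An extension of a theorem by K. Jörgens and a maximum principle at infinity for parabolic affine spheres*, Math. Z. 230 (1999), 471–486.
4. R. Finn and J. Serrin, *On the Hölder continuity of quasi-conformal and elliptic mappings*, Trans. Amer. Math. Soc. 89 (1958), 1–15.
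5. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
6. A. Goffi, *High-order estimates for fully nonlinear equations under weak concavity assumptions*, arXiv:2305.17121.
7. X. Lamy, A. Lorent and G. Peng, *Quantitative rigidity of differential inclusions in two dimensions*, arXiv:2208.08526.
8. D. Li, Z. Li and Y. Yuan, *A Bernstein problem for special Lagrangian equations in exterior domains*, Adv. Math. 361 (2020), 106927.
9. D. Li and L. Liang, *A note on the Liouville theorem of fully nonlinear elliptic equations*, arXiv:2501.19075.
10. D. Li and R. Liu, *Quasiconformal mappings and a Bernstein type theorem over exterior domains in $\mathbb R^2$*, arXiv:2301.04383.
11. Y. Lian and K. Zhang, *Asymptotic behavior for fully nonlinear elliptic equations in exterior domains*, arXiv:2401.05829.
12. L. Nirenberg, *On nonlinear elliptic partial differential equations and Hölder continuity*, Comm. Pure Appl. Math. 6 (1953), 103–156.
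13. L. Nirenberg, *On elliptic partial differential equations*, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115–162.
14. V. Šverák, *On Tartar's conjecture*, Ann. Inst. H. Poincaré Anal. Non Linéaire 10 (1993), 405–412.
15. G. Talenti, *Equazioni lineari ellittiche in due variabili*, Matematiche (Catania) 21 (1966), 339–376.
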